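\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{\bm r}
\newcommand{\ex}{\bm e_x}
\newcommand{\K}{\mathcal K}
\newcommand{\proofstart}{\noindent\textit{Proof.} }
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Length-independent guiding of broadband modulated signals in
self-similar arrays of photorefractive solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An array of photorefractive solitons can carry data in parallel as long as its
waveguides neither move nor exchange light. We construct arrays for which both
conditions hold at every propagation length. They are exact stationary
solutions of the anisotropic nonlocal model, or of the local saturable model,
with a weakly structured background illumination. They contain arbitrarily many
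solitons at fixed density. With all channels carrying arbitrary signals,
crosstalk and amplitude distortion are exponentially small in the spacing. The
bound is independent of the length and of the number of channels, and it is
uniform over a prescribed wavelength band. The result is theoretical. In the
anisotropic model it is unconditional at low intensity, and at higher intensity
it takes a single soliton as input.
\end{abstract}

\maketitle

\section{Introduction}

A photorefractive soliton writes a waveguide that light of another wavelength
can use, so an array of solitons is a candidate for a reconfigurable parallel
data link. Arrays of $9\times9$ solitons have been written and probed
\cite{Petter}. Tr\"ager, Sagemerten and Denz sent an amplitude modulated signal
of 22\,kHz bandwidth through a channel of a $7\times7$ array, 22\,mm long, and
found no significant degradation \cite{TSD}. They argued that enough spacing
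makes the channels independent, so that their data rates add. In lithium
niobate, soliton waveguides have been studied for femtosecond pulses
\cite{Petris} and written in $13\times10$ arrays \cite{Popescu}.

Two effects restrict such links to finite lengths. First, the space-charge field
of a soliton decays only algebraically, and solitons exert forces on each other
even when their light does not overlap \cite{ZA,Krol}. Phase engineering makes
arrays more robust against deformation \cite{Petrovic}. Second, signals tunnel
between the guides. An infinite periodic array has purely absolutely continuous
spectrum \cite{Thomas}, so a signal eventually leaves its channel completely,
whatever the spacing.

In fabricated guides, tunnelling has been reduced by superlattices \cite{Song}
and cancelled at a design wavelength by mode hybridization \cite{Kim}. Closest to
our work are the fractal arrays of Guglielmon and Rechtsman \cite{GR}, whose
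recursive detuning we adopt. Their evidence for localization at all lengths is
numerical, with an approximate renormalization argument, in a tight-binding
model with prescribed on-site energies. Rigorous uniform localization is known
for limit-periodic lattice operators \cite{Poschel,DG}. Hierarchical potentials
\cite{JMS} and chains of dilated wells \cite{SC} have been studied in quantum
mechanics. None of these works concerns guides that must sustain themselves.

In this article we remove both restrictions in the continuum model. A weak
modulation of the background makes each soliton an exactly neutral inclusion, in
the sense familiar from composites \cite{HS}. We obtain it by the field-line
reconstruction of Briane, Milton and Treibergs \cite{BMT}, combined with mirror
symmetry. We then detune whole blocks of solitons by dilating them. A dilation
multiplies all propagation constants by the same factor at every wavelength, so
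no resonance can appear anywhere in the band. To our knowledge this gives the
first crosstalk bound for soliton arrays that is uniform in length, channel
number and wavelength.

\section{Theoretical realization}\label{sec:setup}

Let $\rr=(x,y)$, with $x$ along the $c$-axis and the bias field. We use $N$
mutually incoherent writing beams and a background illumination $I_b(\rr)>0$. In
the usual units, in the steady state, and without absorption or diffusion,
\begin{equation}\label{write}
i\partial_zA_j+\Delta A_j+VA_j=0,\qquad \sigma=I_b+\sum_j|A_j|^2 .
\end{equation}
Here $\sigma$ is the conductivity and $V$ is the index change. Our main material
law is the anisotropic model of Zozulya and Anderson \cite{ZA,BS},
\begin{equation}\label{aniso}
V=\partial_x\varphi,\qquad
\nabla\cdot[\sigma(\ex-\nabla\varphi)]=0,\qquad \nabla\varphi\in L^2 .
\end{equation}
For the conductivities used below it determines $\nabla\varphi$ uniquely, by the
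Lax--Milgram lemma. We treat in parallel the local saturable model
\begin{equation}\label{local}
V=1-1/\sigma .
\end{equation}

The signals are weak, or lie at insensitive wavelengths, and do not change
$\sigma$. Their component at frequency $\omega$ obeys
\begin{equation}
i\partial_zF+cHF=0,\qquad H=\Delta+\nu V .
\end{equation}
Here $c(\omega)$ and $\nu(\omega)$ are the values of $1/k$ and
$k^2n_e^2r_{33}$ divided by their values at the writing frequency, and $k$ is the
wave number in the crystal. Unmarked norms are $L^2$ norms or the corresponding
operator norms.

The array is built from one beam, which we call the \emph{seed}. It consists of a
smooth $u>0$, with $u$ and $\nabla u$ exponentially decaying, and a smooth well
$V_*$ that vanishes at infinity, such that
\[
\Delta u+V_*u=\beta_*u,\qquad \beta_*>0,\qquad \gamma:=\inf(1-V_*)>0 .
\]
In model \eqref{local} we require $V_*=u^2/(1+u^2)$ and put $D=0$. In model
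\eqref{aniso} we require $V_*=\partial_x\varphi_*$, where $\varphi_*$ is smooth,
odd in $x$, and has the dipole decay
$|\nabla^i\varphi_*|\le C(1+|\rr|)^{-1-i}$ for $i=0,1,2$. We then put
\begin{equation}
D=\int\sup_y\big|(\ex-\nabla\varphi_*)\cdot\nabla\ell-\Delta\varphi_*\big|\,dx,
\qquad \ell=\ln(1+u^2).
\end{equation}
So $D=0$ says that the seed is an exact soliton on the uniform background
$I_b=1$. We write
\[
P=\|u\|^2,\qquad \eta_*=(1+\max u^2)(e^{D/\gamma}-1),\qquad
\beta(\nu)=\sup\operatorname{spec}(\Delta+\nu V_*).
\]
The signal band is a compact interval $J\subset(0,\infty)$, containing $\nu=1$,
on which $\beta>0$. We fix any $\kappa>0$ with $\kappa^2<\min_J\beta$.

Next we truncate the seed. Let $0\le\chi\le1$ be smooth, radial, equal to $1$
near the origin and supported in the unit disc. For a large radius $R$ put
\[
V_0=\partial_x[\chi(\rr/R)\varphi_*]\ \text{ in model \eqref{aniso}},\qquad
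V_0=\chi(\rr/R)V_*\ \text{ in model \eqref{local}}.
\]
Let $w>0$ be the normalized fundamental mode of $\Delta+\nu V_0$, with eigenvalue
$\beta_0(\nu)$.

Finally we choose a small detuning $\delta$ and a gap $d$, and set
\[
\delta_m=8^{-m}\delta,\qquad h_m=d+qm,\qquad q=\kappa^{-1}\ln64,\qquad
L_0=2R,\qquad L_{m+1}=2L_m+h_m .
\]
A block of level $m+1$ consists of four differently contracted blocks of
level $m$:
\begin{equation}\label{rec}
V_{m+1}(\rr)=\sum_{p=0}^3e^{p\delta_m}\,
V_m\big(e^{p\delta_m/2}(\rr-\bm o_{m,p})\big).
\end{equation}
The $\bm o_{m,p}$ are the four points $\frac12(L_m+h_m)(\pm1,\pm1)$. By induction
$V_m$ is supported in the centred square of side $L_m$, and the four terms in
\eqref{rec} have supports at least $h_m$ apart.

The array is $V=V_n$. It is the sum of $N=4^n$ wells
\[
v_j(\rr)=s_j^2V_0\big(s_j(\rr-\rr_j)\big),\qquad 1\le s_j\le e^{2\delta},
\]
supported in discs $B_j$ of radius $R/s_j$. For $\delta\le1/10$ these discs are
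at least $d/2$ apart. Each signal is launched into, and received from, the mode
$w_j=s_jw(s_j(\rr-\rr_j))$ that its well would have in isolation. The link is
therefore described by the $N\times N$ transmission matrix
\begin{equation}
T_{lj}(z,\omega)=\langle w_l,e^{iczH}w_j\rangle .
\end{equation}

\section{Theoretical results}

\begin{theorem}\label{main}
Fix a seed, $J$ and $\kappa$ as above, and $\eta>0$ with $\eta_*+\eta<1$. There
are $R$, $\delta$, $d_0$ and $C$ such that the following hold for every
$d\ge d_0$ and every $N=4^n$.
\begin{enumerate}
\item[(a)] The array fits into a square of side $(d+C)\sqrt N$.
\item[(b)] Its index profile belongs to an exact stationary solution of
\eqref{write} and the chosen material law. Everywhere,
\[
|I_b-1|\le\eta_*+\eta,\qquad |A_j(\rr,0)-u(\rr-\rr_j)|\le\eta .
\]
\item[(c)] There are real numbers $\beta_j(\nu)$, with
$|\beta_j-s_j^2\beta_0|\le Ce^{-\kappa d}$, such that for all $z$ and all
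$\nu\in J$
\begin{equation}\label{T}
\big\|T-\operatorname{diag}(e^{ic\beta_jz})\big\|\le Ce^{-\kappa d},\qquad
\big|T_{jj}-e^{ic\beta_jz}\big|\le Ce^{-2\kappa d}.
\end{equation}
\end{enumerate}
\end{theorem}

Throughout the proof, constants $C$ do not depend on $d$, $N$, $z$ or $\nu$. Part
(a) is immediate, since
\[
2^{-n}L_n=2R+\sum_{m<n}2^{-m-1}(d+qm)\le 2R+d+q .
\]
The widening gaps between blocks thus add only a constant to the mean pitch.

\subsection{General characterization}\label{sec:general}

We first provide seeds, so that the theorem does not rest on an unproved
existence statement.

\begin{proposition}\label{seeds}
Model \eqref{local} has seeds for every $\beta_*\in(0,1)$. They have $\eta_*=0$
and $\max u^2\ge\beta_*/(1-\beta_*)$. Model \eqref{aniso} has seeds
$u=aQ(a\rr)$, with a fixed profile $Q$ and any small $a>0$, for which
$\eta_*=O(a^4)$. For all these seeds $\beta(\nu)>0$ for every $\nu>0$.
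\end{proposition}

In both models the background modulation can therefore be made an arbitrarily
small fraction of the peak soliton intensity, and any band $J$ is admissible.

\medskip
\proofstart
For $0<\beta_*<1$, the equation $\Delta u+u^3/(1+u^2)=\beta_*u$ has a positive,
radial, exponentially decaying solution in the plane \cite{BGK}. At its maximum
$V_*\ge\beta_*$, which gives the bound on $\max u^2$.

For model \eqref{aniso}, let $\K=\partial_x^2\Delta^{-1}$. This is the Fourier
multiplier $\xi_1^2/|\xi|^2\in[0,1]$. We need a positive solution of the
Davey--Stewartson equation
\begin{equation}\label{DS}
\Delta Q+(\K Q^2)Q=Q .
\end{equation}
Ground states of such equations are due to Cipolatti \cite{Cip}. Since we need
$Q$ to be even in $x$, we give the concentration-compactness argument in that
class.

Let $\Lambda$ be the supremum of $\mathcal B(v)=\langle v^2,\K v^2\rangle$ over
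real $v$, even in $x$, with $\|v\|_{H^1}=1$. Let $\Lambda_0$ be the maximum of
$\int v^4$ on the unit sphere of $H^1$. It is attained at a radial function
\cite{Wein}. Stretching that function to $v(tx,y/t)$ gives the squared norm
$1+O((t-1)^2)$. Averaging the multiplier over angles gives
$\mathcal B=\Lambda_0t^2/(1+t^2)$. Hence $\Lambda>\Lambda_0/2$.

Take a maximizing sequence $v_i$. By evenness each half-plane $\pm x>0$ carries
half of its squared norm. A linear cut-off on $0<x<x_0$ then gives
\[
\int_{|x|>x_0}v_i^4\le2\Lambda_0\,(2^{-1/2}+x_0^{-1})^4 ,
\]
and the right side is less than $\Lambda$ for large $x_0$. Since
$\mathcal B(v)\le\int v^4$, the strip $|x|<x_0$ retains a fixed amount of
$\int v_i^4$. The Sobolev inequality on unit squares $\Omega$ gives
$\sum_\Omega\|v_i\|_{L^4(\Omega)}^4\le C\max_\Omega\|v_i\|_{L^4(\Omega)}^2$, so
one square in the strip does too. After shifts in $y$, a subsequence has a weak
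limit $v\ne0$, by Rellich's theorem.

Put $g_i=v_i-v$ and $\alpha=\|v\|_{H^1}^2$. In $L^2$ we have $vg_i\to0$ strongly
and $g_i^2\to0$ weakly. Thus
\[
\Lambda=\lim[\mathcal B(v)+\mathcal B(g_i)]\le\Lambda[\alpha^2+(1-\alpha)^2],
\]
which forces $\alpha=1$. So $|v|$ is a maximizer. Its Euler--Lagrange equation
also holds against test functions odd in $x$, by parity. Hence
$Q=\Lambda^{-1/2}|v|$ solves \eqref{DS}. As $\K$ is bounded on $L^4$ and on all
$H^i$, bootstrapping puts $Q$ in every $H^i$. Then $\K Q^2$ vanishes at infinity,
so $Q$ is positive and decays exponentially with its derivatives.

Now put $u=aQ(a\rr)$ and $\varphi_*=(x/2\pi|\rr|^2)*u^2$. Then $\varphi_*$ is odd
in $x$, has the dipole decay, and satisfies $\Delta\varphi_*=\partial_xu^2$. Also
$\beta_*=a^2$, and $V_*=\K u^2=O(a^2)$. The expression inside $D$ equals
\[
-\frac{u^2\partial_xu^2+\nabla\varphi_*\cdot\nabla u^2}{1+u^2}
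=O\big(a^5e^{-c_0a|\rr|}\big)
\]
for some $c_0>0$. Therefore $D=O(a^4)$ and $\eta_*=O(a^4)$.

For the last claim, take a smooth radial $f$ with compact support, $f(0)=1$ and
$\|\nabla f\|$ as small as we wish, which is possible in two dimensions. Replacing
$f$ by $f(\rr/t)$ leaves $\|\nabla f\|$ unchanged. As $t\to\infty$, the integral
$\int V_*f(\rr/t)^2$ tends to $\int V_*>0$ in the local model, and to
$P(\K f^2)(0)=P/2$ in the anisotropic one. The quadratic form of
$\Delta+\nu V_*$ thus takes positive values.
\proofend

The next lemma shows that the truncated wells can be produced by a conductivity
that leaves the surrounding crystal undisturbed.

\begin{lemma}\label{cell}
For large $R$ and $s$ close to $1$, the well $s^2V_0(s\rr)$ is produced by a
smooth conductivity $\sigma_s>0$ that equals $1$ outside the disc of radius
$R/s$. In model \eqref{aniso} the potential also vanishes outside this disc. As
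$R\to\infty$ and $s\to1$,
\[
\sup|\sigma_s-1-u^2|\le\eta_*+o(1).
\]
\end{lemma}

\proofstart
In model \eqref{local} take $\sigma_s=[1-s^2V_0(s\rr)]^{-1}$. It tends uniformly
to $1+u^2$.

In model \eqref{aniso} put $\Phi(\rr)=s\chi(s\rr/R)\varphi_*(s\rr)$, so that
$\partial_x\Phi=s^2V_0(s\rr)$. The derivatives of $\Phi$ up to order two converge
uniformly to those of $\varphi_*$, and they obey the dipole bounds uniformly. In
particular $\inf(1-\Phi_x)\to\gamma>0$. The material equation reads
\[
(\ex-\nabla\Phi)\cdot\nabla\ln\sigma_s=\Delta\Phi .
\]
The field lines are the graphs $y=Y(x)$ with $Y'=-\Phi_y/(1-\Phi_x)$, and they
foliate the plane. We solve the equation by setting
\begin{equation}\label{quad}
\ln\sigma_s(x,Y(x))=\int_{-\infty}^x\frac{\Delta\Phi}{1-\Phi_x}(x',Y(x'))\,dx'.
\end{equation}

Since $\Phi$ is odd in $x$, so is the slope field, and every $Y$ is even. The
integrand in \eqref{quad} is then odd, so $\sigma_s$ is even in $x$. From a point
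outside the disc with $x\le0$, the backward field line is horizontal and misses
the disc, so $\sigma_s=1$ there. By evenness the same holds for $x\ge0$.

Integrating the derivative of $\ln\sigma_s-\ell$ along a field line gives
\[
|\ln\sigma_s-\ell|\le\frac1{\inf(1-\Phi_x)}
\int\sup_y\big|(\ex-\nabla\Phi)\cdot\nabla\ell-\Delta\Phi\big|\,dx .
\]
The integrand is at most $C(1+|x|)^{-3}$. By dominated convergence the right side
tends to $D/\gamma$. Exponentiating proves the claim.
\proofend

We can now fix $R$ and $\delta$. Choose $b$ with $\kappa^2<b<\min_J\beta$. The top
eigenvalue $\beta(\nu)$ is simple and isolated, with a gap that is uniform on
$J$. As $R\to\infty$ we have $V_0\to V_*$ uniformly. At $\nu=1$ it follows that
$\sqrt P\,w\to u$ in $L^2$, then in $H^2$ by the eigenvalue equation, and hence
uniformly. So for large $R$ and small $\delta\le1/10$:
\begin{enumerate}
\item[(i)] For all $\nu\in J$, $(1-\delta)\beta_0>b$, and $\beta_0$ is the only
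point of $\operatorname{spec}(\Delta+\nu V_0)$ in
$[e^{-4\delta}\beta_0,e^{4\delta}\beta_0]$.
\item[(ii)] For $\nu=1$ and $1\le s\le e^{2\delta}$, we have everywhere
\[
|\sigma_s-1-Ps^2w(s\rr)^2|\le\eta_*+\eta/2,\qquad
|\sqrt P\,s\,w(s\rr)-u|\le\eta/2 .
\]
\end{enumerate}

One may ask whether a uniform background would do. In the low-intensity limit,
where \eqref{aniso} with $I_b=1$ becomes $V=\K\sum_j|A_j|^2$, there is an
obstruction. It is not needed for the proof of Theorem \ref{main}.

\begin{proposition}\label{nogo}
Suppose that, along a sequence $d\to\infty$, this limit model has stationary
solutions with $N$ real profiles $u_j$ satisfying
$|u_j|+|\nabla u_j|\le Ce^{-c_0|\rr-\rr_j|}$, with fixed $C,c_0>0$. Suppose that
the powers $P_j$ have a common positive limit, and that $(x_j+iy_j)/d$ tend to
distinct points $\zeta_j$. Then $N$ is a triangular number.
\end{proposition}

\proofstart
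Multiplying the equation for $u_j$ by $\nabla u_j$ and integrating gives
$\sum_l\langle\nabla u_j^2,\K u_l^2\rangle=0$. The term $l=j$ vanishes because
$\K\nabla$ is skew. For $l\ne j$, cut off $u_j^2$ and $u_l^2$ at a small fixed
multiple of $d$ from their centres. The error is exponentially small, as $\K$ is
bounded on $L^2$. Away from the origin, $\K$ has the kernel
$K=-\mathrm{Re}\,(x+iy)^{-2}/2\pi$. By Taylor expansion the term equals
$-P_jP_l\nabla K(\rr_j-\rr_l)+O(d^{-4})$. Since
$(\partial_x-i\partial_y)K=(x+iy)^{-3}/\pi$, we obtain
\[
\sum_{l\ne j}(\zeta_j-\zeta_l)^{-3}=0\qquad\text{for all }j .
\]
Airault, McKean and Moser proved that this system has a solution in distinct
complex numbers only if $N=m(m+1)/2$ for an integer $m$ \cite{AMM}.
\proofend

The same algebraic system governs bound states of Kadomtsev--Petviashvili lumps
\cite{GPS}. Here it excludes widely spaced stationary arrays of 49, 81 or $4^n$
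($n\ge1$) equal incoherent beams on a uniform background.

\subsection{Signal transmission analysis}

Let $G_\lambda=K_0(\sqrt\lambda|\rr|)/2\pi$ be the kernel of
$(\lambda-\Delta)^{-1}$. For $\lambda\ge b$ we have $0<G_\lambda\le G_b$. By
Young's inequality, this resolvent, taken between two sets at distance at least
$h$, has norm at most
\[
\tau(h)=\int_{|\rr|\ge h}G_b\le Ce^{-\kappa h}.
\]
This bound does not depend on the size of the sets, which is what allows us to
join arbitrarily large blocks.

\begin{lemma}\label{join}
Let $U_0,\dots,U_3$ be real, bounded by $M$, and supported in compact sets at
mutual distance at least $h$. Let $\lambda$ be a simple eigenvalue of
$\Delta+U_0$ with normalized real eigenfunction $f$. Suppose that
$(\lambda-\Gamma,\lambda+\Gamma)\subset[b,\infty)$ contains no other spectrum of
$\Delta+U_0$, and no spectrum of $\Delta+U_p$ for $p\ne0$. Suppose also that
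\[
\rho:=3M^2\tau(h)\le\Gamma/100 .
\]
Then the spectrum of $\Delta+\sum_pU_p$ in
$[\lambda-\frac34\Gamma,\lambda+\frac34\Gamma]$ consists of one simple eigenvalue
$\lambda'$. It has a normalized real eigenfunction $f'$ with
\[
|\lambda'-\lambda|\le\rho,\qquad \|f'-f\|\le23\rho/\Gamma .
\]
Moreover, the norm of $f$ on the support set of $U_p$, $p\ne0$, is at most
$M\tau(h)$.
\end{lemma}

\proofstart
The last claim follows from $f=G_\lambda*(U_0f)$. It gives
$\|(\Delta+\sum_pU_p-\lambda)f\|\le\rho$, so there is spectrum within $\rho$ of
$\lambda$. The positive spectrum is discrete.

Let $f'$ be any normalized real eigenfunction whose eigenvalue $\lambda'$ lies in
the stated closed interval. Put $g_p=G_{\lambda'}*(U_pf')$. Then $f'=\sum_pg_p$
and
\[
(\lambda'-\Delta-U_p)g_p=U_p\sum_{p'\ne p}g_{p'} .
\]
The right side has norm at most $\rho$. Apart from $\lambda$, the four spectra are
at least $\Gamma/4$ away from $\lambda'$. The spectral theorem therefore bounds
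each of $g_1,g_2,g_3$ and $g_0-\langle f,g_0\rangle f$ by $4\rho/\Gamma$.

So $f'$ is within $16\rho/\Gamma\le0.16$ of the line spanned by $f$. Two
orthonormal vectors cannot both be this close to one line, which proves
uniqueness and simplicity. With the right sign,
$\|f'-f\|\le16\sqrt2\,\rho/\Gamma$.
\proofend

We apply the lemma level by level. Fix $\nu\in J$, and put
$\varepsilon=e^{-\kappa d}$ and $M=e^{4\delta}\max J\,\sup|V_0|$. We claim the
following for every $m$, once $d_0$ is large.

\medskip
\noindent(H$_m$) \textit{The operator $\Delta+\nu V_m$ has $4^m$ distinct simple
eigenvalues, one assigned to each well. Each of them, $\lambda$, is the only
point of the spectrum in $[e^{-4\delta_m}\lambda,e^{4\delta_m}\lambda]$, and
$\lambda\ge\beta_0(1-\sum_{i<m}\delta_i/100)$.}
\medskip

Statement (H$_0$) follows from (i). Assume (H$_m$). The map
$f\mapsto sf(s(\cdot-\bm o))$ is unitary. Hence copy $p$ in \eqref{rec}, taken
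alone, has exactly the spectrum
$e^{p\delta_m}\operatorname{spec}(\Delta+\nu V_m)$, whatever the value of $\nu$.

Let $\lambda$ be one of the $4^{m+1}$ assigned eigenvalues of the four copies. The
exponents $p\delta_m$ of different copies differ by at least $\delta_m$ and at
most $3\delta_m$. By (H$_m$), the open interval
$(e^{-\delta_m}\lambda,e^{\delta_m}\lambda)$ contains no other spectrum of its own
copy and no spectrum of the others. It contains
$(\lambda-\Gamma,\lambda+\Gamma)$ for $\Gamma=0.9\lambda\delta_m$, and
$\lambda-\Gamma\ge(1-\delta)\beta_0>b$. By the choice of $q$,
\begin{equation}\label{small}
\rho=3M^2\tau(h_m)\le C\varepsilon\,64^{-m},\qquad
\rho/\Gamma\le C\varepsilon\,8^{-m}.
\end{equation}
So one choice of $d_0$ makes Lemma \ref{join} applicable at all levels.

The new eigenvalue satisfies $|\lambda'-\lambda|\le0.009\lambda\delta_m$. The new
eigenvalues are therefore distinct and obey the required lower bound. Since
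$4\delta_{m+1}=\delta_m/2\le1/20$, the new window
$[e^{-\delta_m/2}\lambda',e^{\delta_m/2}\lambda']$ lies within
$0.53\lambda\delta_m<\frac34\Gamma$ of $\lambda$. This proves (H$_{m+1}$).

In the final array, let $\psi_j^{(m)}$ be the eigenfunction assigned to well $j$
when its block of level $m$ is taken alone. Thus $\psi_j^{(0)}=w_j$. The functions
$\psi_j=\psi_j^{(n)}$ are orthonormal eigenfunctions of $H$, with eigenvalues
$\beta_j\ge b$. Later contractions preserve norms and multiply eigenvalues by at
most $e^{4\delta}$. Summing \eqref{small} therefore gives
\begin{equation}\label{close}
\|\psi_j-\psi_j^{(m)}\|\le C\varepsilon\,8^{-m},\qquad
|\beta_j-s_j^2\beta_0|\le C\varepsilon .
\end{equation}

To treat all channels at once we need summable errors. Put
\[
Y_{jj}=\|\psi_j-w_j\|,\qquad Y_{jl}=\|\psi_j\|_{L^2(B_l)}\quad(l\ne j).
\]
Suppose that $j$ and $l$ first share a block at level $m+1$. The last claim of
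Lemma \ref{join} bounds $\psi_j^{(m)}$ on $B_l$ by $M\tau(h_m)$, so \eqref{close}
gives $Y_{jl}\le C\varepsilon8^{-m}$. Each well has $3\cdot4^m$ such partners.
Hence
\begin{equation}\label{Y}
\sup_j\sum_lY_{jl}+\sup_l\sum_jY_{jl}\le C\varepsilon .
\end{equation}

Subtracting the eigenvalue equations of $\psi_j$ and $w_j$ gives
$(\beta_j-\Delta)(\psi_j-w_j)=f_j$, where
\[
f_j=\nu v_j(\psi_j-w_j)+\nu\sum_{l\ne j}v_l\psi_j+(s_j^2\beta_0-\beta_j)w_j .
\]
Thus $|\psi_j-w_j|\le G_b*|f_j|$. From $w=G_{\beta_0}*(\nu V_0w)$ we have
$w_j\le Ce^{-\kappa|\rr-\rr_j|}$. The centres are separated, and $G_b$ is square
integrable and decays exponentially. So $\sum_jw_j$ and
$\sum_l\|G_b(\rr-\cdot)\|_{L^2(B_l)}$ are bounded uniformly in $\rr$ and $N$. The
Cauchy--Schwarz inequality on each disc, with \eqref{close} and \eqref{Y}, now
yields
\begin{equation}\label{schur}
\sup_j\int|\psi_j-w_j|\le C\varepsilon,\qquad
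\sup_{\rr}\sum_j|\psi_j-w_j|\le C\varepsilon .
\end{equation}

\medskip
\noindent\textit{Proof of Theorem \ref{main}(c).}
For $X\in\mathbb C^N$ let $SX=\sum_jX_jw_j$ and $\Psi X=\sum_jX_j\psi_j$. The map
$\Psi$ is an isometry, and \eqref{schur} with the Schur test gives
$\|S-\Psi\|\le C\varepsilon$. Moreover,
\[
T=S^*e^{iczH}S,\qquad \Psi^*e^{iczH}\Psi=\operatorname{diag}(e^{ic\beta_jz}).
\]
Since $e^{iczH}$ is unitary, the first bound in \eqref{T} follows for every $z$.
For the second, write $w_j=\alpha\psi_j+w^\perp$ with $w^\perp\perp\psi_j$. Then
$T_{jj}=\alpha^2e^{ic\beta_jz}+\langle w^\perp,e^{iczH}w^\perp\rangle$, so
\[
|T_{jj}-e^{ic\beta_jz}|\le2\|w^\perp\|^2\le2Y_{jj}^2\le C\varepsilon^2 .
\]
The bound on $\beta_j$ is in \eqref{close}.
\proofend

\noindent\textit{Proof of Theorem \ref{main}(b).}
Take $\nu=1$. Let $\sigma$ equal $\sigma_{s_j}(\rr-\rr_j)$ in $B_j$, and $1$
outside the discs. By Lemma \ref{cell}, this conductivity produces exactly $V$. In
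model \eqref{aniso} the potential is the sum of the disjointly supported cell
potentials. Define
\begin{equation}
A_j=\sqrt P\,\psi_je^{i\beta_jz},\qquad I_b=\sigma-P\sum_j\psi_j^2 .
\end{equation}
Then \eqref{write} and the material law hold exactly. It remains to show that
$I_b$ is nearly uniform.

Given $\rr$, let $\rr_j$ be the nearest centre. For $d\ge2R$ we have
$\sigma(\rr)=\sigma_{s_j}(\rr-\rr_j)$, and so
\[
|I_b-1|\le|\sigma_{s_j}(\rr-\rr_j)-1-Pw_j^2|
+P\sum_{l\ne j}w_l^2+P\sum_l|\psi_l^2-w_l^2| .
\]
The first term is at most $\eta_*+\eta/2$ by (ii). The other centres are at least
$d/4$ from $\rr$ and at least $d/2$ from each other, so the second term tends to
zero as $d\to\infty$, uniformly in $N$. The third is at most $C\varepsilon$ by
\eqref{schur}. Enlarging $d_0$ gives $|I_b-1|\le\eta_*+\eta$, and in particular
$I_b>0$. The bound on $A_j$ follows from (ii) and \eqref{schur}.
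\proofend

\subsection{Frequency analysis}

The same array satisfies \eqref{T} at every frequency of the band, so the result
extends to waveforms. Let $X_1(t),\dots,X_N(t)$ be any signals of finite energy
whose spectra lie where $\nu(\omega)\in J$. They may be correlated, and they may
use amplitude, phase or wavelength multiplexed formats. Let $X_j^{\rm out}$ be the
received signals. Let $\widetilde X_j$ be $X_j$ passed through the all-pass filter
$\exp[iz(k+c\beta_j)]$, with $k$ in the units of $1/z$. Plancherel's theorem and
\eqref{T} give
\begin{equation}\label{wave}
\sum_j\int|X_j^{\rm out}-\widetilde X_j|^2\,dt
\le Ce^{-2\kappa d}\sum_j\int|X_j|^2\,dt
\end{equation}
for all $z$ and $N$. Up to this error, a channel adds only delay and chromatic
dispersion. Both can be undone separately in each channel, without amplifying
noise.

For independent data streams of unit power, the crosstalk power in channel $l$ is
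$\sum_{j\ne l}|T_{lj}|^2\le Ce^{-2\kappa d}$. A prescribed crosstalk level thus
needs a pitch that does not grow with the length or the size of the array. The
channel rates add at a fixed density of channels. This is the parallelism
proposed in \cite{TSD}, now without a limit on the length.

The exponent is essentially the best possible for these couplers. Outside the
well, the maximum principle bounds $w$ below by a positive multiple of
$K_0(\sqrt{\beta_0}|\rr|)$. Adjacent channels in a block of level one are at most
$d+2R$ apart. Already at $z=0$ they therefore have
$T_{lj}=\langle w_l,w_j\rangle\ge c_0e^{-\kappa'd}$, with some $c_0>0$, for any
$\kappa'>e^{2\delta}\sqrt{\beta_0}$. At the least confined wavelength, both
$\kappa$ and $\kappa'$ can be taken arbitrarily close to $\min_J\sqrt\beta$. So
propagation over any distance costs almost nothing in the exponent, compared with
the static overlap of the modes.

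The required precision is polynomial in $N$. By (H$_n$), each $\beta_j$ is
separated from the rest of the spectrum by at least a constant times
$8^{-n}=N^{-3/2}$. Suppose that the realized index has a real, $z$-independent
error bounded by $\mu$, with $\mu N^{3/2}$ small. Perturbation theory for an
isolated eigenvalue then moves $\psi_j$ by $O(\mu N^{3/2})$. The crosstalk power
in each channel remains $O(e^{-2\kappa d}+\mu^2N^3)$ at all lengths.

\section{Conclusion}

We have constructed exact stationary arrays of arbitrarily many photorefractive
solitons at fixed density. They transmit arbitrary modulated signals in parallel
with crosstalk power $O(e^{-2\kappa d})$, uniformly in length, channel number and
wavelength. Neutral cells remove the long-range forces between the solitons.
Detuning by dilation removes resonant tunnelling across the whole band.

These statements concern the lossless, diffusion-free paraxial models with
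mode-matched couplers. They hold at arbitrarily strong saturation in the local
model, and at low intensity in the anisotropic model. At higher intensity in the
anisotropic model, Theorem \ref{main} applies to any seed with $\eta_*<1$, but we
have not proved that such seeds exist. We have not proved stability of the array
against perturbations of the writing beams, and we have not evaluated the
constants for a particular crystal.

Compared with the experiment of \cite{TSD}, the design needs mutually incoherent
writing beams and a structured, $z$-independent background. Multiplexed
nondiffracting beams have been used to induce aperiodic $z$-independent structures
\cite{Diebel}, and they are a possible route to an experimental test.

\end{document}
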